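# A short proof of the single-cell formula and the homogenization error estimate in nonlinear elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neukamm and Schäffner proved that, near the rotations, the homogenized energy of a nonlinearly elastic periodic composite is $C^3$ and is given by a single-cell formula. They also proved that for small loads the two-scale expansion has $H^1$-error $O(\sqrt\varepsilon)$. Their proof constructs a smooth convex auxiliary energy, homogenizes it, and transfers the results back. We give a short proof of both theorems with no auxiliary problem. It rests on one elementary tangent inequality, which the homogenized energy inherits. A variant of the argument removes the growth assumption $p\ge d$.

## 1. Introduction

### The theorems

Let $d\ge2$ and $Y=[0,1)^d$. For $F\in\mathbb R^{d\times d}$ write $\operatorname{dist}F=\operatorname{dist}(F,SO(d))$, and let $U_t=\{F:\operatorname{dist}F<t\}$. The mean of a periodic function is denoted by $\langle\cdot\rangle$, and $D$ is the derivative in $F$.

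Fix $p\ge d$ and $\alpha>0$; without loss of generality $\alpha\le1$. Let $W:\mathbb R^d\times\mathbb R^{d\times d}\to[0,\infty]$ be Borel and $Y$-periodic in $y$. Assume, for a.e. $y$ and all $F$:

- **(W1)** $W(y,F)\ge\alpha|F|^p-1/\alpha$.
- **(W2)** $W(y,QF)=W(y,F)$ for all $Q\in SO(d)$.
- **(W3)** $W(y,I)=0$ and $W(y,F)\ge\alpha\operatorname{dist}^2F$.
- **(W4)** $\|W(y,\cdot)\|_{C^3(\overline{U_\alpha})}<1/\alpha$.
- **(W5)** $W\in C^3(\mathbb R^d\times\overline{U_\alpha})$.

These are the assumptions of [NS1]. Define
$$
W^{(k)}_{\rm hom}(F)=\inf_{\psi\in W^{1,p}_{\rm per}(kY)}\langle W(\cdot,F+\nabla\psi)\rangle,\qquad W_{\rm hom}=\inf_{k\in\mathbb N}W^{(k)}_{\rm hom}.
$$

**Theorem 1** ([NS1, Theorem 1.3]). *There are $\rho,c>0$ such that the following hold for all $F\in U_\rho$.*

*(a) $W_{\rm hom}(F)=W^{(1)}_{\rm hom}(F)$.*

*(b) There is a unique $\phi_F=\phi(\cdot,F)\in W^{1,p}_{\rm per}(Y)$ with mean zero such that $W_{\rm hom}(F)=\langle W(\cdot,F+\nabla\phi_F)\rangle$. It is Lipschitz.*

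*(c) $W_{\rm hom}\in C^3(U_\rho)$, and for all $G$,*
$$
\begin{aligned}
DW_{\rm hom}(F)&=\langle DW(\cdot,F+\nabla\phi_F)\rangle,\\
D^2W_{\rm hom}(F)[G,G]&=\inf_{\psi\in H^1_{\rm per}(Y)}\big\langle D^2W(\cdot,F+\nabla\phi_F)[G+\nabla\psi,G+\nabla\psi]\big\rangle .
\end{aligned}
$$

*(d) $D^2W_{\rm hom}(F)[a\otimes b,a\otimes b]\ge c|a\otimes b|^2$ for all $a,b\in\mathbb R^d$.*

Let $A\subset\mathbb R^d$ be a bounded $C^2$ domain, and set
$$
\mathcal I_\varepsilon(u)=\int_AW(\tfrac x\varepsilon,\nabla u)-f\cdot u,\qquad \mathcal I_{\rm hom}(u)=\int_AW_{\rm hom}(\nabla u)-f\cdot u .
$$

**Theorem 2** ([NS1, Theorem 1.4]). *Let $d<r<\infty$. There are $\bar\rho,C>0$ such that, if*
$$\Lambda:=\|f\|_{L^r(A)}+\|g-\mathrm{id}\|_{W^{2,r}(A)}<\bar\rho,$$
*then $\mathcal I_{\rm hom}$ has a unique minimizer $u_0$ in $g+W^{1,p}_0(A)$, and $u_0\in W^{2,r}(A)$. Moreover, for all $\varepsilon\in(0,1]$ and $w\in g+W_0^{1,p}(A)$,*
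$$
\|w-u_0\|_{L^2}+\|w-u_0-\varepsilon\phi(\tfrac\cdot\varepsilon,\nabla u_0)\|_{H^1}\le C\sqrt\varepsilon\,\Lambda+C\Big(\mathcal I_\varepsilon(w)-\inf_{g+W_0^{1,p}}\mathcal I_\varepsilon\Big)^{1/2}.
$$

After decreasing $\bar\rho$ one may take $C=1/\bar\rho$. This gives the dependence of the constant stated in [NS1].

### Previous work

The multi-cell formula is due to Braides [B] and Müller [M]. Müller showed that (a) fails for general $F$. Geymonat, Müller and Triantafyllidis [GMT] derived the formulas in (c), assuming the single-cell formula and regularity of correctors. Müller and Neukamm [MN] proved the quadratic expansion at $F=I$.

Theorems 1 and 2 are due to Neukamm and Schäffner [NS1]. The single-cell formula was later extended to piecewise constant composites [NS2] and to random laminates [NSV]. All three papers assume $p\ge d$ and use a *matching convex lower bound*. This is a strongly convex $C^3$ function $V\le W+\mu\det$, with equality near $SO(d)$. Its construction builds on [FT, CDKM]. I know of no earlier proof that avoids it.

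### What is new

The main contribution is the proof. We solve the nonconvex cell equation directly and average the pointwise inequality (1) below. The resulting inequality (5) gives (a), (b), (d) and the global minimality of $u_0$.

| In [NS1] | Here |
|---|---|
| Construction of $V$ by convexification, mollification and gluing | Not needed |
| Differentiability theory for convex correctors, and [GMT, Theorem 5.4] | Not needed |
| $C^3$ regularity of $V_{\rm hom}$ by difference quotients, then transfer to $W_{\rm hom}$ | Smoothness of operator inversion |
| Error estimate for the convex problem, then Lipschitz truncation and transfer | One mollified competitor inserted in (1) |

Inequality (1) itself is known. It is the first step in the construction of $V$; see [CDKM, proof of Theorem 4.2] and [NS1, proof of Lemma 2.2]. We give it a short direct proof and show that the rest of that construction is unnecessary.

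The strategy of showing that an implicit-function solution is a global minimizer goes back to Zhang [Z], for a class of polyconvex energies. Flux correctors and smoothing at scale $\varepsilon$ are standard in linear homogenization [JKO, ZP].

Sections 2–4 contain the complete proofs of Theorems 1 and 2. Section 5, which those proofs do not use, treats the variants in [NS1] and proves the following strengthening.

**Theorem 3.** *Theorems 1 and 2 hold without (W1), for every $p\in[2,\infty)$.*

For example, this covers $W=a(y)\operatorname{dist}^2F$ in dimension three, with $a$ smooth, periodic and positive.

### Standard facts used

Besides the implicit function theorem, Sections 2–4 use three textbook facts, all of which are also used in [NS1]. Let $\Omega$ be $A$ or the torus $\mathbb T=\mathbb R^d/\mathbb Z^d$, and let $d<q<\infty$.

**(N) The determinant is a null Lagrangian** [D]. Let $p\ge d$. If $u\in W^{1,p}(A)$ and $\psi\in W_0^{1,p}(A)$, then $\int_A\det(\nabla u+\nabla\psi)=\int_A\det\nabla u$. If $\psi\in W^{1,p}_{\rm per}(kY)$, then $\langle\det(F+\nabla\psi)\rangle=\det F$.

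**(C) Composition** [V, Chapter II]. Let $O$ be open and $a\in C^2(\overline\Omega\times O)$. Then $E\mapsto a(\cdot,E)$ is a $C^1$ map from $\{E\in W^{1,q}(\Omega):E(\overline\Omega)\subset O\}$ to $W^{1,q}(\Omega)$, with derivative $G\mapsto Da(\cdot,E)G$.

**(E) Linear elliptic systems** [ADN]. Let $X^q(\Omega)$ consist of the $W^{2,q}$ maps with mean zero on $\mathbb T$, respectively with zero trace on $\partial A$. Let $L\in C^1(\overline\Omega)$ be a symmetric tensor field such that $\int L[\nabla\psi,\nabla\psi]\ge c\int|\nabla\psi|^2$ on $H^1(\mathbb T)$, respectively $H^1_0(A)$, with $c>0$. Then $-\operatorname{div}L\nabla$ is an isomorphism from $X^q(\Omega)$ onto $L^q(\Omega)$, or onto its mean-zero subspace if $\Omega=\mathbb T$.

## 2. The tangent inequality

For a function $Z$ of matrices, write
$$R_Z(F,G)=Z(F+G)-Z(F)-DZ(F):G .$$
We suppress the variable $y$ in $R_W$.

**Lemma 4.** *There are $\mu>0$ and $\delta\in(0,\alpha/2]$, depending only on $d$ and $\alpha$, such that for a.e. $y$,*
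$$
R_W(F,G)\ge\mu|G|^2-4\mu R_{\det}(F,G)\qquad\text{for all }F\in U_\delta,\ G\in\mathbb R^{d\times d}.\tag{1}
$$

*Proof.* The polynomial
$$h(F)=\tfrac12|F|^2-\det F+1-\tfrac d2$$
and its derivative $F-\operatorname{cof}F$ vanish on $SO(d)$. Hence $h\le C\operatorname{dist}^2$ on bounded sets. Also $h(F)\le C|F|^d$ for $|F|\ge1$. By (W3) and (W1), we can therefore fix $\mu>0$ such that
$$Z:=W-4\mu h\ge0\quad\text{everywhere}.$$

Every rotation is a zero of $Z$, hence a minimum point. So $DZ=0$ and $D^2Z\ge0$ on $SO(d)$. By (W4), on $U_\alpha$ we have
$$Z\le C\operatorname{dist}^2,\qquad |DZ|\le C\operatorname{dist},\qquad D^2Z\ge-C\operatorname{dist}.$$

Let $0<t\le\alpha/2$ and $F\in U_{t^2}$. If $|G|\le t$, the segment $[F,F+G]$ lies in $U_{2t}$, and Taylor's formula gives $R_Z(F,G)\ge-Ct|G|^2$. If $|G|>t$, then $Z(F+G)\ge0$ gives
$$R_Z(F,G)\ge-Ct^4-Ct^2|G|\ge-2Ct|G|^2 .$$
Fix $t$ with $2Ct\le\mu$ and put $\delta=t^2$. Since $R_W=R_Z+2\mu|G|^2-4\mu R_{\det}$, inequality (1) follows. ∎

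The determinant term is easy to integrate. We have $R_{\det}(F,G)=P(1)-P(0)-P'(0)$ for the polynomial $P(t)=\det(F+tG)$. Applying (N) for each $t$ gives
$$
\int_AR_{\det}(\nabla u,\nabla\psi)=0,\qquad \langle R_{\det}(F+\nabla\varphi,G+\nabla\psi)\rangle=R_{\det}(F,G).\tag{2}
$$
In the first identity $u\in W^{1,p}(A)$ and $\psi\in W_0^{1,p}(A)$. In the second, $\varphi,\psi\in W^{1,p}_{\rm per}(kY)$.

Now let $\varphi$ be $Y$-periodic and Lipschitz, with $E=F+\nabla\varphi\in U_\delta$ a.e. By (1) and (2), for all $G$, all $k$ and all $\psi\in W^{1,p}_{\rm per}(kY)$,
$$
\langle R_W(E,G+\nabla\psi)\rangle\ge\mu\langle|\nabla\psi|^2\rangle+\mu|G|^2-4\mu R_{\det}(F,G).\tag{3}
$$
Take $G=0$, replace $\psi$ by $t\psi$ with $\psi$ smooth, and let $t\to0$. By density,
$$
\langle D^2W(\cdot,E)[\nabla\psi,\nabla\psi]\rangle\ge2\mu\langle|\nabla\psi|^2\rangle\qquad\text{for all }\psi\in H^1(\mathbb T).\tag{4}
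$$

## 3. Proof of Theorem 1

**Step 1: the cell equation.** Fix $q\in(d,\infty)$ and $Q\in SO(d)$. By (C), the map
$$(F,\varphi)\mapsto-\operatorname{div}DW(\cdot,F+\nabla\varphi)$$
is $C^1$ from a neighbourhood of $(Q,0)$ in $\mathbb R^{d\times d}\times X^q(\mathbb T)$ to the mean-zero subspace of $L^q(\mathbb T)$. It vanishes at $(Q,0)$, because $DW(\cdot,Q)=0$. Its $\varphi$-derivative there is an isomorphism, by (4) and (E).

The implicit function theorem gives a $C^1$ map $F\mapsto\phi_F\in X^q(\mathbb T)\subset C^1(\mathbb T)$ on a ball around $Q$, such that $\phi_Q=0$ and
$$E_F:=F+\nabla\phi_F\in U_\delta,\qquad \operatorname{div}S_F=0,\quad\text{where }S_F:=DW(\cdot,E_F).$$

**Step 2: (a) and (b).** The stress $S_F$ is $Y$-periodic and divergence free on $\mathbb R^d$. Hence $\langle S_F:\nabla\psi\rangle=0$ for every $k$ and every $\psi\in W^{1,p}_{\rm per}(kY)$. Thus (3) reads
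$$
\begin{aligned}
\big\langle W(\cdot,F+G+\nabla(\phi_F+\psi))\big\rangle\ge{}&\langle W(\cdot,E_F)\rangle+\langle S_F\rangle:G\\
&+\mu\langle|\nabla\psi|^2\rangle+\mu|G|^2-4\mu R_{\det}(F,G).
\end{aligned}\tag{5}
$$
For $G=0$ this says that $\phi_F$ is the unique mean-zero minimizer on $kY$, for every $k$. This proves (a) and (b).

By this uniqueness, the maps from Step 1 agree where their balls overlap. They define one $C^1$ map on an open set $O\supset SO(d)$. Choose $\rho>0$ with $\overline{U_\rho}\subset O$.

**Step 3: (c).** By (W5), the fields $E_F$, $S_F$ and $L_F:=D^2W(\cdot,E_F)$ are $C^1$ functions of $F\in O$ with values in $L^\infty(\mathbb T)$. Put $\psi_{F,G}=D\phi_F[G]$. Differentiating $W_{\rm hom}(F)=\langle W(\cdot,E_F)\rangle$ gives
$$DW_{\rm hom}(F):G=\langle S_F:(G+\nabla\psi_{F,G})\rangle=\langle S_F\rangle:G .$$
Differentiating this identity and the cell equation gives
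$$D^2W_{\rm hom}(F)G=\langle L_F(G+\nabla\psi_{F,G})\rangle,\qquad \operatorname{div}L_F(G+\nabla\psi_{F,G})=0 .$$
By (4), the second equation says that $\psi_{F,G}$ attains the infimum in (c). Testing it with $\psi_{F,G}$ shows that this infimum equals $D^2W_{\rm hom}(F)[G,G]$.

Consider the operators $\mathcal A_F=-\operatorname{div}L_F\nabla$ from the mean-zero subspace of $H^1(\mathbb T)$ to its dual. They are $C^1$ in $F$, and they are invertible by (4). Since inversion is smooth,
$$\psi_{F,G}=\mathcal A_F^{-1}\operatorname{div}(L_FG)$$
is a $C^1$ function of $F$ with values in $H^1$. Hence $D^2W_{\rm hom}$ is $C^1$ on $O$.

**Step 4: (d).** Take the infimum over $k$ and $\psi$ in (5). We find that $W_{\rm hom}$ inherits (1):
$$
R_{W_{\rm hom}}(F,G)\ge\mu|G|^2-4\mu R_{\det}(F,G)\qquad\text{for all }F\in U_\rho,\ G\in\mathbb R^{d\times d}.\tag{6}
$$
The determinant is affine along rank-one lines, so $R_{\det}(F,t\,a\otimes b)=0$. Letting $t\to0$ gives (d) with $c=2\mu$. ∎

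## 4. Proof of Theorem 2

We record two consequences of the previous sections. First, (1), (6) and (2) give, for $\psi\in W_0^{1,p}(A)$,
$$
\int_AR_{W(x/\varepsilon,\cdot)}(\nabla u,\nabla\psi)\ge\mu\|\nabla\psi\|_{L^2}^2,\qquad \int_AR_{W_{\rm hom}}(\nabla u,\nabla\psi)\ge\mu\|\nabla\psi\|_{L^2}^2,\tag{7}
$$
provided that $\nabla u\in U_\delta$ a.e., respectively $\nabla u\in U_\rho$ a.e.

Second, $F\mapsto\phi_F$ is $C^1$ from $O$ to $C^1(\mathbb T)$ and vanishes on $SO(d)$. So $\phi$ is $C^1$ in $(y,F)$, and for $F,F'\in U_\rho$,
$$
|\phi|+|\nabla_y\phi|\le C\operatorname{dist}F,\qquad |D\phi|\le C,\qquad|\nabla_y\phi(y,F)-\nabla_y\phi(y,F')|\le C|F-F'|.\tag{8}
$$

**Proposition 5.** *There are $s_0,C>0$, depending only on $W$ and $A$, with the following property. Let $0\le s\le s_0$ and $u_0\in H^2(A)$. Suppose that for every ball $B\subset A$ there is $Q_B\in SO(d)$ with*
$$\frac1{|B|}\int_B|\nabla u_0-Q_B|\le s,\tag{$*$}$$
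*and that $-\operatorname{div}DW_{\rm hom}(\nabla u_0)=f$. Then $u_0$ is the unique minimizer of $\mathcal I_{\rm hom}$ in $u_0+W_0^{1,p}(A)$. For all $w$ in this class and all $\varepsilon\in(0,1]$,*
$$
\|w-u_0\|_{L^2}+\|w-u^\varepsilon\|_{H^1}\le C\kappa+C\Big(\mathcal I_\varepsilon(w)-\inf_{u_0+W_0^{1,p}}\mathcal I_\varepsilon\Big)^{1/2},
$$
*where $u^\varepsilon=u_0+\varepsilon\phi(\frac\cdot\varepsilon,\nabla u_0)$ and $\kappa=\sqrt\varepsilon\,s+\varepsilon\|\nabla^2u_0\|_{L^2}$.*

*Proof.* At Lebesgue points, $(*)$ gives $\operatorname{dist}\nabla u_0\le s$. Take $s_0<\rho$. The equation for $u_0$ and (7) yield
$$\mathcal I_{\rm hom}(u_0+\psi)\ge\mathcal I_{\rm hom}(u_0)+\mu\|\nabla\psi\|_{L^2}^2 .$$
This proves the first claim. For the second, we construct an approximate critical point $v$ of $\mathcal I_\varepsilon$ with small strain, and apply (7) at $v$.

**Step 1: the competitor.** Let $\theta_\varepsilon$ be a standard mollifier supported in $B_\varepsilon(0)$. On $A_\varepsilon=\{x\in A:\operatorname{dist}(x,\partial A)>\varepsilon\}$, set $H=\theta_\varepsilon*\nabla u_0$. Then
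$$
\operatorname{dist}H+\varepsilon|\nabla H|\le Cs,\qquad \|H-\nabla u_0\|_{L^2(A_\varepsilon)}+\varepsilon\|\nabla H\|_{L^2(A_\varepsilon)}\le C\varepsilon\|\nabla^2u_0\|_{L^2(A)}.
$$
The first bound follows from $(*)$ by subtracting $Q_{B_\varepsilon(x)}$ inside the convolution. The second is the usual mollifier estimate. For small $s_0$ we have $H\in U_\rho$. Define
$$\eta=\min\{1,(\varepsilon^{-1}\operatorname{dist}(\cdot,\partial A)-2)_+\},\qquad v=u_0+\varepsilon\eta\,\phi(\tfrac\cdot\varepsilon,H).$$
Then $v-u_0$ is Lipschitz with compact support in $A$, and
$$\nabla v-\nabla u_0=\eta\nabla_y\phi(\tfrac\cdot\varepsilon,H)+\varepsilon\phi(\tfrac\cdot\varepsilon,H)\otimes\nabla\eta+\varepsilon\eta\,D\phi(\tfrac\cdot\varepsilon,H)\nabla H .$$
By (8), each term on the right is bounded by $Cs$. Hence $\nabla v\in U_\delta$ if $s_0$ is small.

Let $E^\varepsilon=\nabla u_0+\nabla_y\phi(\frac\cdot\varepsilon,\nabla u_0)$, which also takes values in $U_\delta$. By (8), the following hold a.e.:

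- On $\{\eta=1\}$, $|\nabla v-E^\varepsilon|\le C|H-\nabla u_0|+C\varepsilon|\nabla H|$.
- On $\{\eta<1\}$, a set of measure at most $C\varepsilon$, $|\nabla v-E^\varepsilon|\le Cs$.
- On $A$, $|\nabla u^\varepsilon-E^\varepsilon|\le C\varepsilon|\nabla^2u_0|$ and $|v-u_0|+|u^\varepsilon-u_0|\le C\varepsilon s$.

Therefore
$$
\|\nabla v-E^\varepsilon\|_{L^2}+\|v-u^\varepsilon\|_{H^1}+\|v-u_0\|_{L^2}\le C\kappa .\tag{9}
$$

**Step 2: the residual.** The field $J(\cdot,F)=S_F-DW_{\rm hom}(F)$ is divergence free and has mean zero. By (C), it is a $C^1$ function of $F\in O$ with values in $W^{1,q}(\mathbb T)$. Let $b(\cdot,F)\in W^{3,q}(\mathbb T)$ be the mean-zero solution of $\Delta_yb=J$. Its divergence is harmonic with mean zero, and so vanishes. Set
$$\sigma_{ijk}=\partial_{y_k}b_{ij}-\partial_{y_j}b_{ik}.$$
Then $\sigma$ is skew in $j,k$, and $\partial_{y_k}\sigma_{ijk}=J_{ij}$, with summation over repeated indices. Since $W^{2,q}\subset C^1$, the function $\sigma$ is $C^1$ on $\mathbb T\times O$. The chain rule gives
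$$J_{ij}(\tfrac x\varepsilon,\nabla u_0)=\varepsilon\,\partial_k\big[\sigma_{ijk}(\tfrac x\varepsilon,\nabla u_0)\big]-\varepsilon\,D\sigma_{ijk}(\tfrac x\varepsilon,\nabla u_0)[\partial_k\nabla u_0].$$
By skew-symmetry, the first term integrates to zero against $\partial_j\psi_i$ for $\psi\in C_c^\infty(A)$, and hence for $\psi\in H_0^1(A)$. The second term has $L^2$ norm at most $C\kappa$.

The function $DW(y,\cdot)$ is Lipschitz on $U_\delta$, uniformly in $y$. Using the equation for $u_0$ and (9), we obtain for all $\psi\in H_0^1(A)$
$$
\begin{aligned}
\Big|\int_ADW(\tfrac x\varepsilon,\nabla v):\nabla\psi-f\cdot\psi\Big|
&=\Big|\int_A\big(DW(\tfrac x\varepsilon,\nabla v)-DW(\tfrac x\varepsilon,E^\varepsilon)+J(\tfrac x\varepsilon,\nabla u_0)\big):\nabla\psi\Big|\\
&\le C\kappa\|\nabla\psi\|_{L^2}.
\end{aligned}\tag{10}
$$

**Step 3: conclusion.** Take $\psi=w-v$. By (7) and (10),
$$
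\mathcal I_\varepsilon(w)-\mathcal I_\varepsilon(v)\ge\mu\|\nabla\psi\|_{L^2}^2-C\kappa\|\nabla\psi\|_{L^2}\ge\tfrac\mu2\|\nabla\psi\|_{L^2}^2-C\kappa^2 .
$$
In particular $\inf\mathcal I_\varepsilon$ is finite. Since $v$ is admissible, the left side is at most $\mathcal I_\varepsilon(w)-\inf\mathcal I_\varepsilon$. Poincaré's inequality and (9) complete the proof. ∎

*Proof of Theorem 2.* By Theorem 1(c) and (C), the map
$$(f,g,z)\mapsto-\operatorname{div}DW_{\rm hom}(\nabla g+\nabla z)-f$$
is $C^1$ from a neighbourhood of $(0,\mathrm{id},0)$ in $L^r\times W^{2,r}\times X^r(A)$ to $L^r(A)$. It vanishes at that point, and its $z$-derivative there is $-\operatorname{div}D^2W_{\rm hom}(I)\nabla$. This constant-coefficient operator is coercive on $H_0^1(A)$, by Theorem 1(d) and Plancherel's theorem. So it is an isomorphism by (E).

For small $\Lambda$, the implicit function theorem gives a solution $u_0=g+z$ with $\|u_0-\mathrm{id}\|_{W^{2,r}}\le C\Lambda$. Since $z\in C^1(\overline A)$ vanishes on $\partial A$, it lies in $W_0^{1,p}(A)$. Apply Proposition 5 with $Q_B=I$ and $s=\|\nabla u_0-I\|_{L^\infty}\le C\Lambda$. Then $\kappa\le C\sqrt\varepsilon\,\Lambda$, and the theorem follows. ∎

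## 5. Complements

Only this section uses the rigidity estimate [FJM, Theorem 3.1]. It states that for every ball or cube $B$ and every $u\in H^1(B)$,
$$
\min_{Q\in SO(d)}\int_B|\nabla u-Q|^2\le C_d\int_B\operatorname{dist}^2\nabla u .\tag{11}
$$

### 5.1 Proof of Theorem 3

Assumption (W1) and the determinant entered only through (3), (6) and (7). We give substitutes for these near the identity.

We claim that, for $|F-I|\le t\le\alpha/4$ and all $G$,
$$
R_W(F,G)\ge\tfrac\alpha2\operatorname{dist}^2(I+G)-Ct|G|^2 .\tag{12}
$$
If $|G|\le\alpha/2$, Taylor's formula and (W4) give $R_W(F,G)\ge R_W(I,G)-Ct|G|^2$. Since $R_W(I,G)=W(I+G)$, (12) follows from (W3). If $|G|>\alpha/2$, it follows from
$$W(F+G)\ge\tfrac\alpha2\operatorname{dist}^2(I+G)-\alpha t^2,\qquad \alpha t^2+W(F)+|DW(F)||G|\le Ct|G|^2 .$$

For $\psi\in H^1_{\rm per}(kY)$ we have $\langle\nabla\psi\rangle=0$. So (11) on $kY$ gives
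$$
C_d\langle\operatorname{dist}^2(I+G+\nabla\psi)\rangle\ge\operatorname{dist}^2(I+G)+\langle|\nabla\psi|^2\rangle .\tag{13}
$$
If $t=\|E-I\|_{L^\infty}$ is small, (12) and (13) yield a substitute for (3):
$$\langle R_W(E,G+\nabla\psi)\rangle\ge c\langle|\nabla\psi|^2\rangle+c\operatorname{dist}^2(I+G)-Ct|G|^2 .$$
Inequality (4) and Steps 1–3 of Section 3 use only the case $G=0$. They therefore prove (a)–(c) near $I$.

Since $\|E_F-I\|_{L^\infty}\le C|F-I|$, Step 4 now gives, for $F$ near $I$ and all $G$,
$$
R_{W_{\rm hom}}(F,G)\ge c\operatorname{dist}^2(I+G)-C|F-I||G|^2 .\tag{14}
$$
This implies (d) near $I$, because
$$\lim_{\tau\to0}\tau^{-2}\operatorname{dist}^2(I+\tau\,a\otimes b)=|\operatorname{sym}(a\otimes b)|^2\ge\tfrac12|a\otimes b|^2 .$$
By (W2), all these statements extend to a neighbourhood of $SO(d)$, with $\phi_{QF}=Q\phi_F$.

Finally, extend $\psi\in H_0^1(A)$ by zero to a large cube. Then (13) with $G=0$ gives $C_d\int_A\operatorname{dist}^2(I+\nabla\psi)\ge\int_A|\nabla\psi|^2$. Together with (12) and (14), this proves both inequalities in (7), with a new $\mu$, whenever $\|\nabla u-I\|_{L^\infty}$ is small. The proof of Theorem 2 uses (7) only at $u_0$ and $v$, and their gradients are within $C\Lambda$ of $I$. So that proof applies unchanged. ∎

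### 5.2 Other equilibria

By (11), condition $(*)$ always holds with $s=C\|\operatorname{dist}\nabla u_0\|_{L^\infty}$. Thus Proposition 5 applies to every $H^2$ solution of the homogenized equation with uniformly small strain, even one that is far from a single rigid motion.

In particular, it applies to the small-strain solutions considered in [NS1, Theorem 5.1], which lie near an equilibrium $g_0$ other than the identity. It shows that the factor $1+\|\nabla^2g_0\|_{L^r}^{r/(r-d)}$ in the error estimate there can be dropped.

### 5.3 Laminates

As in [NS1, Proposition 1.6], replace (W5) by the assumption that $W(y,\cdot)=W_i$ on finitely many layers $t_{i-1}<y_1<t_i$ of the cell. Theorems 1 and 2 still hold, with two changes in the proof.

In Step 1 of Section 3, replace $X^q(\mathbb T)$ by the finite-dimensional space $X$ of continuous, periodic, mean-zero functions of $y_1$ that are affine on each layer. The equation $\operatorname{div}S_F=0$ then says that $S_Fe_1$ is constant. Equivalently, $\langle S_F:\nabla\psi\rangle=0$ for all $\psi\in X$. By (4), the finite-dimensional implicit function theorem solves this system.

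In Step 2 of Section 4, note that $J_{i1}=0$. Take $\sigma_{ij1}=-\sigma_{i1j}=\int_0^{y_1}J_{ij}$, with all other entries zero. Both $\phi$ and $\sigma$ are then finite sums of products of a periodic Lipschitz function of $y$ and a $C^1$ function of $F$. Hence (8) and the chain rule remain valid, and the rest of the proof is unchanged.
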